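\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,dsfont}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\gH}{\mathfrak H}
\newcommand{\gh}{\mathfrak h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bB}{\mathbb B}
\newcommand{\bH}{\mathbb H}
\newcommand{\bY}{\mathbb Y}
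\newcommand{\bD}{\mathbf D}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\eB}{e_{\rm B}}
\newcommand{\weff}{w_N^{\rm eff}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Second order for 2D focusing bosons]{Second-order energy and excitation spectrum of 2D focusing many-boson systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ trapped bosons in the plane, in a magnetic field, with a pair potential $(N-1)^{-1}\ell_N^{-2}w(x/\ell_N)$ of arbitrary sign. We determine the total ground state energy up to $o(1)$; earlier results in the focusing case identify only its term of order $N$. The expansion holds for $\ell_N=N^{-\beta}$ with any $\beta>0$, and in the Gross--Pitaevskii regime $\ell_N=e^{-\tau N}$ for every $\tau$ below the collapse threshold. It requires no assumption on the minimizers of the nonlinear Schr\"odinger functional, and it gives a rule that selects the condensate among them. When the minimizer is unique and non-degenerate, we also show that the number of excited particles stays bounded and that the low-lying spectrum converges to that of a renormalized Bogoliubov Hamiltonian.
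\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In two dimensions the kinetic energy and a contact interaction scale in the same way under dilations. An attractive Bose--Einstein condensate can therefore exist only if the attraction is weak enough. It is then described by the nonlinear Schr\"odinger (NLS) functional
\begin{equation}\label{eq:NLS}
\cE_{\rm NLS}^\alpha(u)=\av{u,hu}+\frac\alpha2\int_{\R^2}|u|^4,\qquad h=(i\nabla+A)^2+V,\qquad \|u\|_2=1,
\end{equation}
with $\alpha>-a^*$, where $a^*$ is the best constant in the Gagliardo--Nirenberg inequality \cite{Weinstein}
\begin{equation}\label{eq:GN}
\|\nabla u\|_2^2\|u\|_2^2\ge\frac{a^*}2\|u\|_4^4 .
\end{equation}
This paper is about the corrections to \eqref{eq:NLS} that come from the underlying many-body problem. We assume that $V$ and $A$ are real and satisfy
\begin{equation}\label{eq:V}
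V\in L^1_{\rm loc}(\R^2),\qquad V\ge1+C^{-1}|A|^2,\qquad \lim_{|x|\to\infty}V(x)=\infty .
\end{equation}
The form domain of $h$ is then $\Sigma=\{u\in H^1:\sqrt Vu\in L^2\}$, with $\|u\|_\Sigma^2=\av{u,hu}$.

The many-body Hamiltonian acts on $\gH^N=\bigotimes_{\rm sym}^NL^2(\R^2)$ and reads
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^Nh_j+\frac1{N-1}\sum_{i<j}w_N(x_i-x_j),\qquad w_N(x)=\ell_N^{-2}w(x/\ell_N).
\end{equation}
Its ground state energy is denoted by $E_N$. The function $w$ is real and even, with
\begin{equation}\label{eq:w}
|w(x)|\le C(1+|x|)^{-m}\quad\text{for some }m>2,\qquad a:=\int_{\R^2}w .
\end{equation}
It is strictly Hartree stable in the sense of \cite{LNR16,LNR17}:
\begin{equation}\label{eq:Hstab}
\inf_{0\ne u\in H^1}\frac{\iint|u(x)|^2w(x-y)|u(y)|^2\,dx\,dy}{2\|u\|_2^2\|\nabla u\|_2^2}>-1 .
\end{equation}

For $\ell_N=N^{-\beta}$ and a trap growing like $|x|^s$, Lewin, Nam and Rougerie \cite{LNR17} proved that $E_N/N\to\min\cE^a_{\rm NLS}$ and that ground states condense on NLS minimizers, provided $\beta<(s+1)/(s+2)$. Nam and Rougerie \cite{NR} reached $\beta<1$. Junge and Visconti \cite{JV} treated all $\beta>0$, and even $\ell_N=e^{-N^\kappa}$ with $\kappa<1$. Their bound was used by Frank and Seiringer \cite{FS} to find the exponential growth rate of the binding energy for point interactions. All these results concern the leading order. Fluctuations in the 2D focusing gas have been controlled for the dynamics \cite{BDN,Reichmann}, starting from initial data with few excitations.

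The next order of the energy is predicted by Bogoliubov theory. It has been derived for a fixed interaction range \cite{Seiringer,LNSS,NS,BS}, under non-degeneracy assumptions on the Hartree minimizers. It has also been derived for repulsive interactions in the Gross--Pitaevskii regime, in three dimensions \cite{BBCS,BSS,NT} and on the two-dimensional torus \cite{CCS}. The latter proofs use the sign of the interaction.

We compute $E_N$ up to $o(1)$ with no sign condition on $w$ and no condition on the minimizers. The range $\ell_N\to0$ is only required to satisfy
\begin{equation}\label{eq:range}
\boxed{\ \tau:=\lim_{N\to\infty}\frac{\log(1/\ell_N)}N\in[0,\infty),\qquad a_-\Big(\frac1{a^*}+\frac\tau{4\pi}\Big)<1,\ }
\end{equation}
where $a_-=\max(-a,0)$. For $\tau=0$, which includes all the scalings of \cite{LNR17,NR,JV}, the inequality follows from \eqref{eq:Hstab}. In general it says that $1+a\tau/(4\pi)>0$ and that the limiting coupling constant
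\begin{equation}\label{eq:alpha}
\alpha:=\frac a{1+a\tau/(4\pi)}
\end{equation}
exceeds $-a^*$. This logarithmic dependence of the coupling on the length scale is familiar in physics \cite{HS,Petrov}. If the inequality in \eqref{eq:range} is reversed, the gas collapses (Remark~\ref{rem:sharp}). We do not treat the case of equality. Note also that \eqref{eq:w} asks for pointwise decay, whereas \cite{LNR17} assumes $w,\widehat w\in L^1$.

\section{Main results}

\subsection{Statements}

We write $\nu=N-1$, $\ell=\ell_N$ and $\av B_\Psi=\av{\Psi,B\Psi}$. The number $N$ is always large, and $C$, $c$ are positive constants independent of it. One-body functionals are minimized over $\{u\in\Sigma:\|u\|_2=1\}$.

The expansion has two ingredients. The first is the coupling constant
\begin{equation}\label{eq:aN}
a_N=\frac{a_N'}{1+\frac{a_N'}{4\pi\nu}\log\frac1\ell},\qquad a_N'=a+\frac{I_w}{4\pi\nu},\qquad I_w=\iint w(x)w(y)\log|x-y|\,dx\,dy,
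\end{equation}
which tends to $\alpha$. For a finite even real measure $W$, let $\cE_W(u)=\av{u,hu}+\frac12\av{|u|^2,W*|u|^2}$. We set
\[
\cE_N=\cE_{\weff},\qquad \weff=\begin{cases}w_N+(a_N-a)\delta_0&\text{if }\tau=0,\\ a_N\delta_0&\text{if }\tau>0.\end{cases}
\]
By \eqref{eq:GN}, \eqref{eq:Hstab} and the diamagnetic inequality, $\cE_N(u)\ge c\|u\|_\Sigma^2$ for normalized $u$. Since $\|uv\|_{H^{1/2}}\le C\|u\|_\Sigma\|v\|_\Sigma$, the functional $\cE_N$ and its derivatives converge to those of $\cE_{\rm NLS}^\alpha$, uniformly on bounded subsets of $\Sigma$. The embedding $\Sigma\subset L^2\cap L^4$ is compact. Hence minimizers exist, and the set $\cM$ of minimizers of $\cE^\alpha_{\rm NLS}$ is compact in $\Sigma$. Moreover, any sequence with $\cE_N(u_N)\le\min\cE_N+o(1)$ has a subsequence converging in $\Sigma$ to a point of $\cM$.

The second ingredient is the Bogoliubov energy. The Hessian of $\cE_W$ at $u$ is, for $\psi\perp u$,
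\begin{equation}\label{eq:Hess}
\gh_{u,W}(\psi)=\av{\psi,(h+W*|u|^2-\lambda)\psi}+\tfrac12\av{\sigma,W*\sigma},\qquad\sigma=2\re(\overline u\psi),
\end{equation}
where $\lambda=\av{u,(h+W*|u|^2)u}$. For $u\in\cM$ we have $\gh_u:=\gh_{u,\alpha\delta_0}\ge0$. Let $\cF$ be the bosonic Fock space over $L^2(\R^2)$, with annihilation operators $b_x$ and number operator $\cN$. Let $\cF_u\subset\cF$ be the Fock space over $u^\perp$, and put $\|\Phi\|_\cN=\|(\cN+1)^{1/2}\Phi\|$. We denote by $\Op$ the normal-ordered quantization, which replaces $\psi(x)$ by $b_x$ and $\overline{\psi(x)}$ by $b_x^*$.

The operator $\Op(\gh_u)$ is ultraviolet divergent. To renormalize it, let $\delta_\eps$ be the uniform probability measure on the circle $|x|=\eps$. For $u\in\cM$ consider
\[
\bH_u^\eps=\Op(\gh_{u,\alpha\delta_\eps})+\frac{\alpha^2}{8\pi}\|u\|_4^4\log\frac1\eps
\]
on the form domain of $\dG(h)$ in $\cF_u$, and define
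\begin{equation}\label{eq:Hu}
\bH_u[\Phi]=\inf\Big\{\liminf_{\eps\to0}\av{\bH_u^\eps}_{\Phi_\eps}:\|\Phi_\eps-\Phi\|_\cN\to0\Big\},\qquad \eB(u)=\inf_{\|\Phi\|=1}\bH_u[\Phi].
\end{equation}
An explicit expression is given in \eqref{eq:Hu-explicit}. We write $\psi_\Phi(x)=\av{b_x}_\Phi$.

\begin{lemma}[\textbf{The Bogoliubov energy}]\label{lem:Bog}\mbox{}\\
For $u\in\cM$, $\bH_u$ is a densely defined quadratic form on $\cF_u$. The function $\eB$ is finite and continuous on $\cM$. If $\Phi$ is a normalized vector in the domain of $\bH_u$, then $\psi_\Phi\in\Sigma\cap u^\perp$ and
\begin{equation}\label{eq:centre}
\bH_u[\Phi]\ge\eB(u)+\gh_u(\psi_\Phi).
\end{equation}
\end{lemma}

We extend $\eB$ in any way to a bounded continuous function on the unit sphere of $L^2$, and set
\[
\cJ_N(u)=N\cE_N(u)+\eB(u).
\]
Let $\cM_*\subset\cM$ be the set of limit points of sequences $v_N$ with $\cJ_N(v_N)\le\inf\cJ_N+o(1)$. It is closed. Neither $\cM_*$ nor, up to $o(1)$, $\inf\cJ_N$ depends on the extension. Finally, $\gamma_\Psi^{(k)}=\Tr_{k+1\to N}|\Psi\rangle\langle\Psi|$ is the $k$-particle density matrix of $\Psi$.

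\begin{theorem}[\textbf{Ground state energy to second order}]\label{thm:main}\mbox{}\\
Suppose that \eqref{eq:V}, \eqref{eq:w}, \eqref{eq:Hstab} and \eqref{eq:range} hold. Then
\begin{equation}\label{eq:main}
\boxed{E_N=\inf_{\|u\|_2=1}\big\{N\cE_N(u)+\eB(u)\big\}+o(1).}
\end{equation}
In particular $E_N=N\min\cE_N+O(1)$. Every sequence of ground states $\Psi_N$ has a subsequence along which
\begin{equation}\label{eq:states}
\Tr\Big|\gamma_{\Psi_N}^{(k)}-\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mu(u)\Big|\to0\qquad\text{for all }k\ge1,
\end{equation}
where $\mu$ is a probability measure supported on $\cM_*$.
\end{theorem}

For the excited states we use the unitary map of \cite{LNSS},
\[
\cU_u:\gH^N\to\1(\cN\le N)\cF_u,\qquad\sum_{n=0}^Nu^{\otimes(N-n)}\otimes_s\Phi_n\mapsto\bigoplus_{n=0}^N\Phi_n .
\]
With $p=|u\rangle\langle u|$ and $q=1-p$, it sends the number of excited particles $\cN_u=\sum_jq_j$ to $\cN$.

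\begin{theorem}[\textbf{Condensation rate and excitation spectrum}]\label{thm:spec}\mbox{}\\
Suppose in addition that $\cE^\alpha_{\rm NLS}$ has a unique minimizer $u_0$ up to a phase, and that $\gh_{u_0}(\psi)\ge c\|\psi\|_2^2$ on $u_0^\perp$. Let $u_N\to u_0$ be minimizers of $\cE_N$. Then
\begin{equation}\label{eq:BEC}
\cN_{u_N}\le C(1+H_N-E_N).
\end{equation}
The form $\bH_{u_0}$ defines a semibounded self-adjoint operator with compact resolvent. For each fixed $j$, the $j$-th eigenvalues, counted with multiplicity, satisfy
\begin{equation}\label{eq:spec}
\boxed{\lambda_j(H_N)=N\min\cE_N+\lambda_j(\bH_{u_0})+o(1).}
\end{equation}
Along a subsequence, the images under $\cU_{u_N}$ of orthonormal eigenvectors of $H_N$ converge in norm to corresponding eigenvectors of $\bH_{u_0}$.
\end{theorem}

\subsection{Polynomial scalings}

Let $\ell_N=N^{-\beta}$ and $a\ne0$. Then $\alpha=a$ and
\begin{equation}\label{eq:aN-poly}
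\frac N2(a_N-a)=\frac{I_w-\beta a^2\log N}{8\pi}+o(1).
\end{equation}
By Theorem~\ref{thm:main}, the Hartree energy $\min\cE_{w_N}$ exceeds $E_N/N$ by an amount of exact order $N^{-1}\log N$, for every $\beta>0$. The bound in \cite{LNR17} was $N^{-\theta}$ with $\theta<s/(9s+8)$. In the dilute case the expansion becomes explicit.

\begin{corollary}[\textbf{Three-term expansion}]\label{cor:poly}\mbox{}\\
In the setting of Theorem~\ref{thm:main}, let $\ell_N=N^{-\beta}$ with $\beta>1/2$, and let $a\ne0$ and $m\ge4$. Let $\cM_4$ be the subset of $\cM$ on which $\|u\|_4^4$ takes its maximal value $m_4$. Then
\[
E_N=N\min\cE^a_{\rm NLS}-\frac{\beta a^2m_4}{8\pi}\log N+\frac{I_wm_4}{8\pi}+\min_{\cM_4}\eB+o(1),
\]
and the measure $\mu$ in \eqref{eq:states} is supported on the minimizers of $\eB$ in $\cM_4$.
\end{corollary}

\subsection{Strategy of proof}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. Put
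\[
\cK=\sum_jh_j\ge N,\qquad\cG=H_N-E_N\ge0 .
\]
We absorb the singular interaction into the kinetic energy by completing a square, see \eqref{eq:square}. This works for both signs of $w$. It leaves a soft pair potential and a three-body potential controlled by Hardy's inequality. The cancellation in the three-body term is the one used in \cite{HHLT} and, for anyons, in \cite{LR}. A different completion of the square was used for the repulsive 3D gas in \cite{Brooks}. The first consequence is

\begin{lemma}[\textbf{Stability}]\label{lem:stab}\mbox{}\\
We have $c\,\cK\le H_N\le C\cK$. Since $E_N\le CN$, it follows that $\cK\le C(N+\cG)$.
\end{lemma}

When $\tau>0$, the short-range correlations can carry a kinetic energy of order $N$, and the square is the quantity that stays bounded. It still controls half a derivative, which is enough for compactness. Let $\Lambda=(1-\Delta)^{1/2}$ and $\cS=\dG(\Lambda+V)$. For normalized $u\in\Sigma$ define
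\[
\zeta_N(u)=q(h+\weff*|u|^2)u,\qquad\cL_u=\dG\big(|\zeta_N(u)\rangle\langle u|+|u\rangle\langle\zeta_N(u)|\big).
\]

\begin{lemma}[\textbf{A priori bound around any condensate}]\label{lem:apriori}\mbox{}\\
With constants that are uniform for $u$ in bounded subsets of $\Sigma$,
\[
H_N-N\cE_N(u)-\cL_u\ge c\,\cU_u^*\cS\,\cU_u-C(\cN_u+1+\cG).
\]
\end{lemma}

The same expansion identifies the limit of the excitation energy.

\begin{lemma}[\textbf{Limit of the excitation energy}]\label{lem:limit}\mbox{}\\
Along a sequence $N\to\infty$, let $u_N$ be normalized, with $u_N\to u\in\cM$ in $\Sigma$ and $\sqrt N\zeta_N(u_N)\rightharpoonup\zeta$ in $L^2$.

{\rm(i)} On any finite-dimensional subspace of the domain of $\bH_u$ there are linear maps $\Phi\mapsto\Psi_N\in\gH^N$ such that $\|\cU_{u_N}\Psi_N-\Phi\|_\cN\to0$ and
\[
\av{H_N-N\cE_N(u_N)}_{\Psi_N}\to\bH_u[\Phi]+2\re\av{\zeta,\psi_\Phi}.
\]

{\rm(ii)} If $\|\Psi_N\|=1$ and $\av{\cN_{u_N}+\cG}_{\Psi_N}\le C$, then along a subsequence $\cU_{u_N}\Psi_N\to\Phi$ in norm, and
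\[
\liminf\av{H_N-N\cE_N(u_N)}_{\Psi_N}\ge\bH_u[\Phi]+2\re\av{\zeta,\psi_\Phi}.
\]
\end{lemma}

If the minimizers are degenerate, a ground state need not have boundedly many excitations relative to any single $u$. We therefore measure finitely many one-body observables, with a precision that costs little energy. The model for this step is Melin's inequality \cite{Melin} and its use in \cite{Deleporte}, where the subprincipal energy selects among classical minima. For $P=\1(h\le\kappa)$, let $(B_j)$ be a Hilbert--Schmidt orthonormal basis of the Hermitian operators on ${\rm Ran}\,P$. For normalized $\Psi$ put
\[
\Var(\Psi)=\sum_j\Big(\av{\dG(B_j)^2}_\Psi-\av{\dG(B_j)}_\Psi^2\Big).
\]

\begin{lemma}[\textbf{Locating the condensate}]\label{lem:locate}\mbox{}\\
Fix $\kappa$ large enough, and let $\Psi\in\gH^N$ be normalized and of finite energy.

{\rm(i)} There is a normalized $u\in\Sigma$ such that
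\[
\av{\cN_u}_\Psi+N\big(\cE_N(u)-\min\cE_N\big)+N\|\zeta_N(u)\|_2^2\le C\big(1+\av\cG_\Psi+N^{-1}\Var(\Psi)\big).
\]

{\rm(ii)} For $0<\eta\le1$ there is a random normalized vector $\Psi'$ such that, for all normalized $v$,
\begin{gather*}
\mathbb E\av\cG_{\Psi'}\le C(\av\cG_\Psi+\eta^2),\qquad\mathbb E\Var(\Psi')\le CN\eta^{-2},\\
\tfrac12\av{\cN_v}_\Psi-C\le\mathbb E\av{\cN_v}_{\Psi'}\le2\av{\cN_v}_\Psi+C .
\end{gather*}
\end{lemma}

\noindent{\bf Organization of the paper.} Sections~\ref{sec:stab} to~\ref{sec:locate} prove Lemmas~\ref{lem:stab}, \ref{lem:apriori}, \ref{lem:Bog}, \ref{lem:limit} and~\ref{lem:locate}, in this order. The main results are deduced in Section~\ref{sec:final}. The two-body scattering problem is solved in Appendix~\ref{sec:app}.

\section{Completing the square: Proof of Lemma~\ref{lem:stab}}\label{sec:stab}

Fix a smooth radial non-increasing function $\chi$, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. Put $\chi_r=\chi(\cdot/r)$ and
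\[
\omega(x)=-\frac{\chi'(|x|)}{2\pi|x|},\qquad g_\infty(x)=\frac\alpha{4\pi}\chi(x)\frac x{|x|^2},\qquad c_\chi=\frac{\alpha^2}{8\pi}\int_0^1(\chi(s)^2-1)\frac{ds}s .
\]
Then $\omega\ge0$, $\int\omega=1$ and $2\dv g_\infty=\alpha\delta_0-\alpha\omega$. With $\rho=|u|^2$, define
\[
c_0(u)=c_\chi\|\rho\|_2^2+\int|g_\infty(z)|^2\av{\rho,\rho(\cdot-z)-\rho}\,dz .
\]
This is continuous on $\Sigma$, because $\|\rho(\cdot-z)-\rho\|_2\le C|z|^{1/2}\|\rho\|_{H^{1/2}}$. The next lemma is proved in Appendix~\ref{sec:app}. It needs only \eqref{eq:w} and $1+a\tau/(4\pi)>0$.

\begin{lemma}[\textbf{Two-body scattering}]\label{lem:scat}\mbox{}\\
There is a real even function $\phi\in C^1(\R^2)$ such that $2\Delta\phi=w_Nf$, where $f=1+\phi/\nu$. We have $c\le f\le C$ on the unit disc and
\begin{equation}\label{eq:phi}
|\phi(x)|\le C\big(1+|\log(\ell+|x|)|\big),\qquad|\nabla\phi(x)|\le C(\ell+|x|)^{-1}.
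\end{equation}
For $x\ne0$, $\phi$ and $\nabla\phi$ converge to $\frac\alpha{4\pi}\log|x|$ and its gradient. For $\ell\le r\le1$ let
\[
g=\chi_r\frac{\nabla\phi}f,\qquad W=w_N-\frac2\nu|g|^2,\qquad U=W-2\dv g .
\]

{\rm(i)} Let $g_{ij}=g(x_i-x_j)$, and let $d_{123}$ be the diameter of $\{x_1,x_2,x_3\}$. Then
\[
t_{123}:=g_{12}\cdot g_{13}+g_{21}\cdot g_{23}+g_{31}\cdot g_{32}\quad\text{satisfies}\quad|t_{123}|\le Cd_{123}^{-2}\1(d_{123}\le2r).
\]

{\rm(ii)} If $r/\ell\to\infty$, then $r^2U(rx)=a_Nf(rx)^{-1}\omega(x)+o(1)(1+|x|)^{-m}$ uniformly in $x$. Moreover $a_N/f\ge-\alpha_--o(1)$ on the unit disc.

{\rm(iii)} Let $r=1$. Then $\|W\|_1\le C$ and $N\|(W-\weff)*\rho\|_2\le C\|\rho\|_{H^{1/2}}$. If $u_N\to u$ in $\Sigma$, then $N(\cE_W-\cE_N)(u_N)\to-c_0(u)$.
\end{lemma}

Let $D=\nabla-iA$ and $F_j=\nu^{-1}\sum_{k\ne j}g_{jk}$, and let $\cV$ be the interaction term in \eqref{eq:HN}. Expanding the square and integrating by parts gives
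\begin{equation}\label{eq:square}
\sum_j\|D_j\Psi\|^2+\av\cV_\Psi=\sum_j\|(D_j-F_j)\Psi\|^2+\Big\langle\frac1\nu\sum_{i<j}U_{ij}-\frac2{\nu^2}\sum_{i<j<k}t_{ijk}\Big\rangle_\Psi .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $T=-\sum_j\Delta_j$. We will show that, for every $\eps>0$,
\begin{equation}\label{eq:free}
(1+\eps)T+\cV\ge-C\sqrt N .
\end{equation}
For small $\eps$, the potentials $\frac{1+\eps}{1-\eps}w$ and $-\eps|w|$ also satisfy our hypotheses. Applying \eqref{eq:free} to them, with the diamagnetic inequality and $\cK\ge N$, gives the two bounds of the lemma.

Let $\mu_X=N^{-1}\sum_j\delta_{x_j}$. We measure concentration at scale $r$ by $m_r(X)=\|\chi_{8r}*\mu_X\|_\infty$. This is a Lipschitz function on $\R^{2N}$, with $|\nabla m_r|^2\le C/(Nr^2)$.

\medskip\noindent{\bf Configurations without concentration.} Let $R_N\to\infty$ and $R_N\ell\le r\le1$. We claim that for $\delta$ small, and for real $\Psi$ supported in $\{m_r\le2\delta\}$,
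\begin{equation}\label{eq:window}
\av{(1+\eps/2)T+\cV}_\Psi\ge-C\sqrt Nr^{-2}\|\Psi\|^2 .
\end{equation}
We rescale to $r=1$ and estimate the three terms of \eqref{eq:square}, with $A=0$.

Choose $\Omega=\alpha_-\omega+\eps'(1+|x|)^{-m}$ with $\eps'>0$ so small that $\|\Omega\|_1<a^*$. Then $U\ge-\Omega$ by Lemma~\ref{lem:scat}(ii). Let $\varphi$ be the probability density proportional to $\exp(-\sqrt{1+|x/\eps''|^2})$, and let $\varrho=\varphi*\mu_X$. Since $\log\Omega$ is Lipschitz, the ratio $\Omega*\varphi*\varphi/\Omega$ tends uniformly to $1$ as $\eps''\to0$. We can thus fix $\eps''$ and $a'<a^*$ such that
\begin{equation}\label{eq:pair}
\frac1\nu\sum_{i<j}U_{ij}\ge-\frac{N^2}{2\nu}\iint\Omega(x-y)\,d\mu_X(x)\,d\mu_X(y)\ge-\frac{Na'}2\|\varrho\|_2^2 .
\end{equation}
Let $n_j=\mu_X(\{|x-x_j|\le4\})$. Then $n_j\le2\delta$ on the support of $\Psi$. The second inequality in \eqref{eq:pair} also gives $\sum_jn_j\le CN\|\varrho\|_2^2$.

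Hardy's inequality in the four relative coordinates of three particles gives, after a cut-off,
\[
\int|t_{123}|\Psi^2\le C\int_{d_{123}\le4}\Big(\sum_{j\le3}|\nabla_j\Psi|^2+\Psi^2\Big).
\]
Hence the three-body term in \eqref{eq:square} is bounded by
\begin{equation}\label{eq:triple}
C\sum_j\int n_j^2\big(|\nabla_j\Psi|^2+\Psi^2\big)\le C\delta^2\av T_\Psi+C\delta N\av{\|\varrho\|_2^2}_\Psi .
\end{equation}

To bound the square from below, put $\eta=N^{-1/2}$ and
\[
\xi=\frac{\nabla\varrho}{2(\eta+\varrho)},\qquad G_j=(\varphi*\xi)(x_j),\qquad I=\int|\nabla\sqrt{\eta+\varrho}|^2=\int(\eta+\varrho)|\xi|^2 .
\]
Viewing $F=(F_j)$ and $G=(G_j)$ as vector fields on $\R^{2N}$, we get from $|(\nabla-F-G)\Psi|^2\ge0$ that
\[
\|(\nabla-F)\Psi\|^2\ge\av{-\dv G-|G|^2-2F\cdot G}_\Psi .
\]
Jensen's inequality gives $|G|^2\le NI$. Since $G_j=\frac12\big(\nabla\varphi*\log(1+\varrho/\eta)\big)(x_j)$, and $\varrho$ depends on $x_j$,
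\[
-\dv G=2NI-\frac1{2N}\sum_j\int\frac{|\nabla\varphi(x_j-y)|^2}{\eta+\varrho(y)}\,dy\ge2NI-\frac C\eta .
\]
For $|x_j-x_k|\le1$ we have $|G_j-G_k|\le C|x_j-x_k|(\varphi*|\xi|)(x_j)$. As $g$ is odd and $|g|\le C/|x|$,
\[
2|F\cdot G|=\frac1\nu\Big|\sum_{j\ne k}g_{jk}\cdot(G_j-G_k)\Big|\le C\sum_jn_j(\varphi*|\xi|)(x_j)\le CN\sqrt{\delta I}\,\|\varrho\|_2 .
\]
Finally let $v=\sqrt{\eta+\varrho}-\sqrt\eta$. Then $\|v\|_2\le1$ and $\varrho=v^2+2\sqrt\eta\,v$, so \eqref{eq:GN} gives $\|\varrho\|_2\le\sqrt{2I/a^*}+2\sqrt\eta$. For small $\delta$ it follows that
\[
N\Big(I-\frac{a'}2\|\varrho\|_2^2-C\sqrt\delta\,\big(I+\|\varrho\|_2^2\big)\Big)-\frac C\eta\ge-CN\eta-\frac C\eta=-2C\sqrt N .
\]
Together with \eqref{eq:pair} and \eqref{eq:triple}, this proves \eqref{eq:window}.

\medskip\noindent{\bf Choice of the scale.} For the fixed potential $w\in L^2$ and no trap, the ground state energy per particle converges to the Hartree infimum \cite[Theorem 1.1]{LNR14}. That infimum is nonnegative by \eqref{eq:Hstab}. By scaling, $T+\cV\ge-\eps_NN\ell^{-2}$ with $\eps_N\to0$. Choose $R_N\to\infty$ with $R_N^2\eps_N\to0$ and $R_N\ell\le1$. Let $r_k=2^{-k}$ for $0\le k\le k_0$, where $R_N\ell\le r_{k_0}<2R_N\ell$.

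Let $\theta$ be Lipschitz, equal to $0$ on $[0,\delta]$ and to $\pi/2$ on $[2\delta,\infty)$. Put $\theta_k=\theta(m_{r_k})$ and
\[
J_k=\cos\theta_k\prod_{i<k}\sin\theta_i\quad(k\le k_0),\qquad J_{k_0+1}=\prod_{i\le k_0}\sin\theta_i .
\]
Then $\sum J_k^2=1$ and $\sum|\nabla J_k|^2\le\sum|\nabla\theta_k|^2$. By Hardy's inequality, $Z:=N^{-2}\sum_{i<j<k}d_{ijk}^{-2}\le CT$. If $m_r\ge\delta$, then $\delta N$ particles lie in a disc of radius $8r$, so $Z\ge cNr^{-2}$. Summing a geometric series gives $\sum|\nabla J_k|^2\le CN^{-2}Z$. Moreover $r_k^{-2}\le CZ/N$ on the support of $J_k$ for $1\le k\le k_0$, and $\ell^{-2}\le CR_N^2Z/N$ on that of $J_{k_0+1}$. The IMS formula and \eqref{eq:window} now yield
\[
(1+\eps/2)T+\cV\ge-C\sqrt N-C\big(N^{-1/2}+R_N^2\eps_N\big)Z,
\]
which implies \eqref{eq:free}.
\end{proof}

\section{Expansion around a condensate: Proof of Lemma~\ref{lem:apriori}}\label{sec:exp}

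From now on $r=1$. In this section $u$ is normalized and bounded in $\Sigma$, hence in every $L^s$ with $2\le s<\infty$. Let $\bD v=(Dv,\sqrt Vv)$, so that $h=\bD^*\bD$. Vector fields such as $g$ are given a vanishing third component. The function $\overline g=g*|u|^2$ is bounded. We will often use Kato's inequality $|x|^{-1}\le C\Lambda$.

\medskip\noindent{\bf The quadratic terms.} Let $\mathfrak y(\psi)=\bD\psi-u\,(g*\sigma)$, with $\sigma$ as in \eqref{eq:Hess}. Using $\nabla\sigma=2\re(\overline{D\psi}\,u+\overline\psi Du)$ and $W=U+2\dv g$, we find
\begin{gather}
\gh_{u,W}(\psi)=\|\mathfrak y(\psi)\|^2+\mathfrak b(\psi),\label{eq:hyb}\\
\mathfrak b(\psi)=\av{\psi,(W*|u|^2-\lambda)\psi}+\tfrac12\av{\sigma,U*\sigma}-2\re\av{\psi,Du\cdot(g*\sigma)}-\|u\,(g*\sigma)\|^2 .\nonumber
\end{gather}
With $g_x=q\big(g(x-\cdot)u\big)$, the corresponding operators on $\cF$ are
\[
\bY(x)=\bD b_x-u(x)\big(b^*(g_x)+b(g_x)\big),\qquad\bB=\Op\big(\mathfrak b(q\,\cdot)\big).
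\]

We record bounds that involve $g$ only through $\|g\|_{16/9}$. By $H^{1/4}\subset L^{8/3}$ and the inequalities of H\"older and Young, $\mathfrak b$ is a bounded form on $H^{1/4}$. Since $\sup_x\|g(x-\cdot)u\|_{8/5}\le C$, the kernel $v(x)g(x-y)u(y)$ has norm at most $C\|v\|_2$ in $L^2_xH_y^{-1/4}$. By the Kato--Seiler--Simon inequality, the operators $\psi\mapsto u\,g*(\overline u\psi)$ and $\psi\mapsto u\,g*(u\psi)$ have Schatten $4$-norm at most $C\|u\|_8^2\|g\|_{4/3}$. Thus the pairing part of $\mathfrak b$ has a kernel bounded in $L^2_xH^{-1/4}_y$, and
\begin{equation}\label{eq:B}
\pm\bB\le C\big(\dG(\Lambda^{1/2})+1\big)\le\eps\cS+C_\eps(\cN+1)\qquad\text{for all }\eps>0 .
\end{equation}
For the same reasons, in the norm of $L^2(dx;\cF)$,
\begin{equation}\label{eq:field}
\|u(x)b(g_x)\Phi\|+\|\Lambda_x^{-1/2}u(x)b^*(g_x)\Phi\|\le C\|\Phi\|_\cN .
\end{equation}
Recall that $|A|^2\le CV$. If $Z\in L^2(dx;\mathbb C^3\otimes\cF)$ has third component $\sqrt Vb_x\Phi$, then \eqref{eq:field} gives
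\begin{equation}\label{eq:coer}
\av\cS_\Phi\le C\big(\|Z\|^2+\|\Lambda_x^{-1/2}(Z-\bY\Phi)\|^2+\|\Phi\|_\cN^2\big).
\end{equation}

\medskip\noindent{\bf The expansion.} Let $\Psi\in\gH^N$ and $\Phi=\cU_u\Psi$. Put
\[
M=\bD p-\overline g,\qquad Y_1=\bD_1-F_1-M_1=\bD_1q_1-\frac1\nu\sum_{k\ge2}\widetilde g(x_1,x_k),\qquad\widetilde g(x,y)=g(x-y)-\overline g(x).
\]
The operator $M$ is bounded. When $\cU_u$ is applied to the last $\nu$ variables, $\sqrt N\Psi(x,\cdot)$ becomes $(b_x+u(x)\sqrt{N-\cN})\Phi$. Hence $\sqrt NY_1\Psi$ becomes $\cY\Phi$, where
\begin{multline}\label{eq:cY}
\cY(x)=\bD b_x-\frac1\nu\Big(b^*(g_x)\sqrt{\nu-\cN}+\sqrt{\nu-\cN}\,b(g_x)+\dG\big(q\widetilde g(x,\cdot)q\big)\Big)\\
\times\Big(b_x+u(x)\sqrt{N-\cN}\Big).
\end{multline}
Let $\Psi_n=\1(\cN_u=n)\Psi$, and define
\[
z_n=\frac{n+1}N,\qquad s_n^2=\av{\dG(q\Lambda q)+1}_{\Psi_n},\qquad k_n^2=\av\cK_{\Psi_n},\qquad\cR=\sum_n\big(z_n^{1/2}s_n^2+z_n^{3/2}k_n^2\big).
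\]
We claim that
\begin{gather}
\av{H_N-N\cE_W(u)-\cL_u}_\Psi=\|\cY\Phi\|^2+\av\bB_\Phi+\|\overline gu\|^2\|\Phi\|^2+O(\cR),\label{eq:exp}\\
\|\Lambda_x^{-1/2}(\cY-\bY)\Phi\|^2\le C\cR.\label{eq:YY}
\end{gather}
All the operators involved change $n$ by at most $3$, so we can estimate sector by sector. By symmetry,
\begin{equation}\label{eq:blocks}
\sqrt N\|\Lambda_i^{1/2}\Pi\Psi_n\|\le Cz_n^{(j-1)/2}s_n,\qquad\sqrt N\|\Lambda_iq_1q_2q_3\Psi_n\|\le Cz_nk_n\qquad(i\le3).
\end{equation}
Here $\Pi$ is a product of one projection $p$ or $q$ in each of the first three variables, with exactly $j\ge0$ factors $q$.

By \eqref{eq:square} and symmetry,
\begin{gather*}
\av{H_N}_\Psi=N\|Y_1\Psi\|^2+N\av O_\Psi+\frac N{3\nu}\av{t_{123}}_\Psi,\\
O=2\re\big(M_1^*(\bD_1-g_{12})\big)-M_1^*M_1+\tfrac12U_{12}-\tfrac13t_{123}.
\end{gather*}
Insert $1=p+q$ in every variable on both sides of each term. The \emph{degree} $d$ of a resulting block is its total number of factors $q$.

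Consider first the two- and three-body terms. By Kato's inequality, $\Lambda_2^{-1/2}M_1^*g_{12}\Lambda_2^{-1/2}$ is bounded, and $U$ is bounded. By Lemma~\ref{lem:scat}(i),
\[
\int|t_{123}||u(x_3)|^2dx_3\le\frac C{|x_1-x_2|},\qquad\big\||x_1-x_2|^{1/2}t_{123}u^{\otimes3}\big\|\le C .
\]
The second bound holds because $d_{123}^{-3}$ is locally integrable on $\R^4$. So every block is bounded with one weight $\Lambda_i^{1/2}$ on each side, except the blocks of $t$ with three $q$'s on one side and at least one on the other. By \eqref{eq:blocks}, a non-exceptional block between the sectors $n$ and $n'$ contributes at most
\begin{equation}\label{eq:degree}
Cz_n^{(d-2)/2}s_ns_{n'}
\end{equation}
to $N\av O_\Psi$. For the exceptional blocks, Hardy's inequality gives $\sqrt N\||t|^{1/2}q_1q_2q_3\Psi_n\|\le Cz_nk_n$. By the Cauchy--Schwarz inequality, $s_n^2\le Cz_n^{1/2}k_n^2$. Together with $\iint|t_{123}||u(x_2)u(x_3)|^2dx_2dx_3\le C$, this gives $\sqrt N\||t|^{1/2}\Pi\Psi_n\|\le Cz_n^{1/2}k_n$ whenever $j\ge1$. Hence all blocks of degree $d\ge3$ are $O(\cR)$. The same estimates, with the extra factor $1/\nu$, show that
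\[
\frac N{3\nu}\av{t_{123}}_\Psi=\frac13\av{t_{123}}_{u^{\otimes3}}\|\Psi\|^2+O(\cR)=\|\overline gu\|^2\|\Psi\|^2+O(\cR).
\]

It remains to compute the blocks of degree at most $2$. After conjugation by $\cU_u$, those of a $k$-body term have the following form:
\begin{itemize}
\item in degree $0$, a constant times $N\prod_{i<k}\big(1-\frac n{N-i}\big)=N-kn+O(Nz_n^2)$;
\item in degree $1$, a creation operator times $\sqrt{N-n}\,(1+O(z_n))$, and its adjoint;
\item in degree $2$, a normal-ordered quadratic operator times $1+O(z_n)$.
\end{itemize}
The $O$-terms are absent for $k=1$. For $k=2,3$ they contribute $O(\cR)$, by \eqref{eq:degree}. The coefficients of the main terms are the Taylor coefficients of $\av O_{v^{\otimes3}}$ at $\psi=0$, where $v=\sqrt{1-\|\psi\|^2}\,u+\psi$. A direct computation gives
\begin{align*}
\av O_{v^{\otimes3}}&=\cE_W(v)-\big\|\bD qv-v\,g*(|v|^2-|u|^2)\big\|^2\\
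&=\cE_W(u)+2\re\av{(h+W*|u|^2)u,\psi}+\mathfrak b(\psi)+O(\|\psi\|_\Sigma^3).
\end{align*}
By Lemma~\ref{lem:scat}(iii), $q(h+W*|u|^2)u-\zeta_N(u)$ is $O(1/N)$ in $H^{-1/2}$. So the linear term is $\cL_u$, up to another error $O(\cR)$. This proves \eqref{eq:exp}.

For \eqref{eq:YY}, note that $\Lambda_1^{-1/2}\widetilde g(x_1,x_k)\Lambda_1^{-1/2}$ is bounded and $p_k\widetilde g(x_1,x_k)p_k=0$. Take $\xi$ symmetric in the last $\nu$ variables, with at most $n$ excitations among them. Testing against vectors of the same kind, with at most $n+1$ excitations, gives
\[
\Big\|\frac1\nu\sum_k\Lambda_1^{-1/2}\widetilde g(x_1,x_k)\xi\Big\|\le Cz_n^{1/2}\|\Lambda_1^{1/2}\xi\|,\qquad
\Big\|\frac1\nu\sum_k\Lambda_1^{-1/2}q_k\widetilde g(x_1,x_k)q_k\xi\Big\|\le Cz_n\|\Lambda_1^{1/2}\xi\| .
\]
We use the first bound with $\xi=\sqrt Nq_1\Psi_n$ and the second with $\xi=\sqrt Np_1\Psi_n$. Both give $Cz_n^{1/2}s_n$. The remaining terms of \eqref{eq:cY} are those of $\bY$, with $b^*(g_x)$ and $b(g_x)$ multiplied by $1+O(z_n)$. Now \eqref{eq:YY} follows from \eqref{eq:field}. Lemma~\ref{lem:stab} has not been used so far.

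\medskip\noindent{\bf The remainder.} We have $\sum_nk_n^2=\av{\dG(php+qhq)}_\Psi\le C\av\cK_\Psi$. The operator $H_N$ changes $n$ by at most $2$, and $|\av{\Psi_n,H_N\Psi_{n'}}|\le Ck_nk_{n'}$ by Lemma~\ref{lem:stab}. For a Lipschitz function $\vartheta=\vartheta(\cN_u)$ this gives the localization formula
\begin{equation}\label{eq:IMS}
\cos\vartheta\;\cG\cos\vartheta+\sin\vartheta\;\cG\sin\vartheta\le\cG+C\|\vartheta'\|_\infty^2(N+\cG).
\end{equation}
Choose $\sin\vartheta(n)=\sqrt{z_n}/2$, so that $\|\vartheta'\|_\infty^2\le C/N$. Since $\cG\ge0$,
\[
\sum_nz_nk_n^2\le C\av\cK_{\sin\vartheta\,\Psi}\le C\av{N+\cG}_{\sin\vartheta\,\Psi}\le C\av{\cN_u+1+\cG}_\Psi .
\]
Using $s_n^2\le Cz_n^{1/2}k_n^2$ again, we conclude that
\begin{align}
\cR&\le C\av{\cN_u+1+\cG}_\Psi&&\text{for all }\Psi,\label{eq:R1}\\
\cR&\le CN^{-1/8}\big(\av{\cS+1}_\Phi+\av\cG_\Psi\big)&&\text{if }\Psi=\1(\cN_u\le N^{3/4})\Psi.\label{eq:R2}
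\end{align}

\medskip\noindent{\bf Summary.} Combine \eqref{eq:exp} with \eqref{eq:B}, \eqref{eq:YY}, \eqref{eq:R1}, Lemma~\ref{lem:scat}(iii), and \eqref{eq:coer} for $Z=\cY\Phi$. The result is
\begin{equation}\label{eq:apriori}
\av{H_N-N\cE_N(u)-\cL_u}_\Psi\ge\tfrac12\|\cY\Phi\|^2+c\av\cS_\Phi-C\av{\cN_u+1+\cG}_\Psi ,
\end{equation}
which contains Lemma~\ref{lem:apriori}.\qed

\section{The renormalized Bogoliubov form: Proof of Lemma~\ref{lem:Bog}}\label{sec:Bog}

Let $u\in\cM$. In this section and the next, $\bY$, $\bB$, $\mathfrak y$ and $\mathfrak b$ without an index refer to the limiting data $(u,g,U)=(u,g_\infty,\alpha\omega)$, for which $W=\alpha\delta_0$. Although $g_\infty\notin L^2$ in general, $\bY\Phi$ is defined as a distribution in $x$, and \eqref{eq:hyb}--\eqref{eq:coer} remain valid. Let $\mathcal D_u$ be the Hilbert space of $\Phi\in\cF_u$ with $\|\bY\Phi\|^2+\|\Phi\|_\cN^2<\infty$. We will show that $\mathcal D_u$ is the domain of $\bH_u$, and that
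\begin{equation}\label{eq:Hu-explicit}
\bH_u[\Phi]=\|\bY\Phi\|^2+\av\bB_\Phi+\big(\|(g_\infty*|u|^2)u\|^2-c_0(u)\big)\|\Phi\|^2 .
\end{equation}

We say that data $(u_n,g_n,U_n)$ \emph{converge} if:
\begin{itemize}
\item $u_n\to u$ in $\Sigma$ and $U_n\to\alpha\omega$ in $L^1\cap L^2$;
\item $g_n\to g_\infty$ in $L^{16/9}$, with supports in the unit disc;
\item the measures $W_n=U_n+2\dv g_n$ have bounded total variation.
\end{itemize}
Then $W_n*|u_n|^2\to\alpha|u|^2$ in $L^2$ by Plancherel's theorem, and in $L^4$ by interpolation. The estimates behind \eqref{eq:B} and \eqref{eq:field} are multilinear. Therefore
\begin{equation}\label{eq:datacv}
\pm(\bB_n-\bB)\le o(1)\big(\dG(\Lambda^{1/2})+1\big),\qquad\|\Lambda_x^{-1/2}(\bY_n-\bY)\Phi\|\le o(1)\|\Phi\|_\cN .
\end{equation}

\begin{lemma}[\textbf{Lower semicontinuity}]\label{lem:lsc}\mbox{}\\
Take convergent data, $\Phi_n\in\cF_{u_n}$ and $Z_n\in L^2(dx;\mathbb C^3\otimes\cF)$. Suppose that
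\[
\av{\cS+1}_{\Phi_n}+\|Z_n\|^2\le C,\qquad\|\Lambda_x^{-1/2}(Z_n-\bY_n\Phi_n)\|\to0 .
\]
Then along a subsequence $\Phi_n\to\Phi\in\mathcal D_u$ in norm, and
\[
\liminf\big(\|Z_n\|^2+\av{\bB_n}_{\Phi_n}\big)\ge\|\bY\Phi\|^2+\av\bB_\Phi .
\]
\end{lemma}

\begin{proof}
The operator $\cS$ has compact resolvent. So we may assume that $\Phi_n\to\Phi\in\cF_u$ in norm, and weakly in the form domain of $\cS$. By \eqref{eq:datacv}, $Z_n\rightharpoonup\bY\Phi$. Put $\Upsilon_n=\Phi_n-\Phi$. Cross terms vanish in the limit, so it suffices to prove
\begin{equation}\label{eq:defect}
\liminf\big(\|Z_n-\bY\Phi\|^2+\av\bB_{\Upsilon_n}\big)\ge0 .
\end{equation}
This needs an argument, because $\av\cN_{\Upsilon_n}$ need not tend to zero.

Let $X(v)=b(v)+b^*(v)$. Along a subsequence, $\av{X(v)\Upsilon_n,X(v')\Upsilon_n}$ converges for all $v,v'\in L^2$. The commutators are scalars and $\Upsilon_n\to0$, so the limit is a real, symmetric, nonnegative form on the real Hilbert space $L^2$. It has finite trace because $\av\cN_{\Upsilon_n}\le C$, and it vanishes on $\mathbb Cu$. Hence it equals
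\[
4\sum_j\re\av{v,\psi_j}\re\av{v',\psi_j}
\]
for some $\psi_j\perp u$. Fatou's lemma gives $\sum_j\av{\psi_j,(\Lambda+V)\psi_j}<\infty$.

Thus the expectation in $\Upsilon_n$ of a product of two smeared creation or annihilation operators tends to the sum of its symbols at the $\psi_j$. Since $\Lambda^{1/4}(\Lambda+V)^{-1/2}$ is compact, $\bB$ is a limit, relative to $\cS+1$, of finite sums of such products. So $\av\bB_{\Upsilon_n}\to\sum_j\mathfrak b(\psi_j)$. For a finite orthonormal family $(e_i)$ in $C_c^\infty(\R^2;\mathbb C^3)$, Bessel's inequality gives
\[
\liminf\|Z_n-\bY\Phi\|^2\ge\lim\sum_i\Big\|\int\overline{e_i(x)}\cdot\bY(x)\Upsilon_n\,dx\Big\|^2=\sum_{i,j}|\av{e_i,\mathfrak y(\psi_j)}|^2 .
\]
Taking the supremum over these families, we see that $\psi_j\in\Sigma$ and that the left side of \eqref{eq:defect} is at least $\sum_j\gh_u(\psi_j)\ge0$.
\end{proof}

\noindent{\bf A core.} For a real even function $\varphi$ supported in the unit disc, let
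\[
k=q^{\otimes2}\big(\varphi(x-y)u(x)u(y)\big)=u(x)u(y)\widetilde\varphi(x,y),\qquad K=\frac12\iint k(x,y)b_x^*b_y^*\,dx\,dy ,
\]
where $\widetilde\varphi(x,y)=\varphi(x-y)-\varphi*\rho(x)-\varphi*\rho(y)+\av{\rho,\varphi*\rho}$ and $\rho=|u|^2$. Put $k_x=k(x,\cdot)$ and $c_x=b_x-b^*(k_x)$. If $\|k\|_2\le1/4$ and $\Theta$ has finitely many particles, the components of $e^K\Theta$ decay exponentially in $\cN$, and $c_xe^K\Theta=e^Kb_x\Theta$. For any data we have
\begin{gather}
\bY(x)=\bD c_x+b^*(k'_x)-u(x)b(g_x),\label{eq:Yc}\\
k'(x,y)=\bD u(x)\,u(y)\widetilde\varphi(x,y)+u(x)u(y)\big[(\nabla\varphi-g)(x-y)-(\nabla\varphi-g)*\rho(x)\big].\nonumber
\end{gather}
For the limiting data we take $\varphi=\varphi_\infty:=\frac\alpha{4\pi}\chi_s\log|x|$, with $s\le1/2$ so small that $\|k\|_2<1/4$. Then $\nabla\varphi_\infty-g_\infty$ is bounded, so $k'\in L^2$. Hence the norm of $\mathcal D_u$ is equivalent to $\|\bD c_x\Phi\|+\|\Phi\|_\cN$.

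Let $\mathcal C_u$ consist of the vectors $e^K\Theta$, where $\Theta$ is a polynomial in operators $b^*(\psi)$, $\psi\in\Sigma\cap u^\perp$, applied to the vacuum. We claim that $\mathcal C_u$ is dense in $\mathcal D_u$ and in $\cF_u$.

Put $R=(1-kk^*)^{1/2}$. The operators $\widetilde b(\psi)=c(R^{-1}\psi)$, $\psi\perp u$, satisfy the canonical commutation relations. Since $k$ is Hilbert--Schmidt, Shale's theorem \cite{Shale} shows that they are unitarily equivalent to the $b(\psi)$. Their vacuum is a multiple of $e^K|0\rangle$, and their number operator $\widetilde\cN$ satisfies $c(\cN+1)\le\widetilde\cN+1\le C(\cN+1)$. In this representation, $\|\bD c_x\Phi\|^2$ is the second quantization of the closed form $\|\bD R\psi\|^2$. A form core is thus obtained by applying polynomials in $\widetilde b^*(R^{-1}\psi)$, $\psi\in\Sigma\cap u^\perp$, to $e^K|0\rangle$. This core is $\mathcal C_u$, because $b^*(\psi)-\widetilde b^*(R^{-1}\psi)$ is a $\widetilde b$-annihilation operator.

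\medskip\noindent{\bf Approximation of vectors in the core.} Suppose that $u_n\to u$ in $\Sigma$, $g_n\to g_\infty$ in $L^{16/9}$, and
\begin{equation}\label{eq:phin}
\varphi_n\to\varphi_\infty\ \text{in }L^4,\qquad\nabla\varphi_n-g_n\to\nabla\varphi_\infty-g_\infty\ \text{in }L^2 .
\end{equation}
Given $\Phi=e^K\Theta\in\mathcal C_u$, let $\Phi_n=e^{K_n}\Theta_n$. Here $K_n$ is built from $u_n$ and $\varphi_n$, and $\Theta_n$ is obtained by projecting each orbital of $\Theta$ on $u_n^\perp$. The kernels $k$ and $k'$ converge in $L^2$. So \eqref{eq:Yc} gives
\begin{equation}\label{eq:recover}
\|\Phi_n-\Phi\|_\cN\to0,\qquad\|\bY_n\Phi_n-\bY\Phi\|\to0,\qquad\av{\dG(\Lambda^{1/2})}_{\Phi_n-\Phi}\to0 .
\end{equation}
The last statement follows by interpolation, since $\av\cS_{\Phi_n}\le C$ by \eqref{eq:coer}.

\medskip\noindent{\bf Identification of the form.} Let $g_\eps=g_\infty\1(|x|>\eps)$ and $U=\alpha\omega$, so that $W=\alpha\delta_\eps$. Quantizing \eqref{eq:hyb} and undoing the normal ordering of the square gives
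\[
\av{\Op(\gh_{u,\alpha\delta_\eps})}_\Phi=\|\bY_\eps\Phi\|^2+\av{\bB_\eps}_\Phi+\big(\|(g_\eps*\rho)u\|^2-\av{\rho,|g_\eps|^2*\rho}\big)\|\Phi\|^2 .
\]
Moreover $\av{\rho,|g_\eps|^2*\rho}=\frac{\alpha^2}{8\pi}\|u\|_4^4\log\frac1\eps+c_0(u)+o(1)$. The inequality $\ge$ in \eqref{eq:Hu-explicit}, with the value $+\infty$ outside $\mathcal D_u$, now follows from \eqref{eq:B}, \eqref{eq:coer} and Lemma~\ref{lem:lsc}. The inequality $\le$ follows on $\mathcal C_u$ from \eqref{eq:recover}, with $\varphi_\eps=\frac\alpha{4\pi}\chi_s\log\max(|x|,\eps)$. It extends to $\mathcal D_u$ by density.

Let $\Phi\in\mathcal D_u$ be normalized. Then $\mathfrak y(\psi_\Phi)=\av{\Phi,\bY\Phi}\in L^2$, so $\psi_\Phi\in\Sigma$. For $\psi\in\Sigma\cap u^\perp$, the Weyl operator $e^{b^*(\psi)-b(\psi)}$ shifts $b_x$ by $\psi(x)$. Hence
\begin{equation}\label{eq:shift}
\bH_u\big[e^{b^*(\psi)-b(\psi)}\Phi\big]=\bH_u[\Phi]+\gh_u(\psi_\Phi+\psi)-\gh_u(\psi_\Phi).
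\end{equation}
The choice $\psi=-\psi_\Phi$ gives \eqref{eq:centre}. To study $\eB$ we need one more tool, which will also serve in Section~\ref{sec:locate}.

\begin{lemma}[\textbf{Approximate joint measurement}]\label{lem:measure}\mbox{}\\
Let $X_1,\dots,X_d$ be self-adjoint operators whose real linear combinations generate unitary groups. Let $\|\Psi\|=1$, and suppose that $\Psi(t)=e^{it\cdot X}\Psi$ is $C^1$ with $\|(i\partial_{t_j}+X_j)\Psi(t)\|\le L|t|$. Then for $\eta>0$ there are a random normalized vector $\Psi'$ and an even probability density $\xi^2$, supported in $|t|\le\eta$, such that
\[
\mathbb E|\Psi'\rangle\langle\Psi'|=\int\xi(t)^2|\Psi(t)\rangle\langle\Psi(t)|\,dt,\qquad\mathbb E\big(\av{X_j^2}_{\Psi'}-\av{X_j}_{\Psi'}^2\big)\le C_d(\eta^{-2}+L^2\eta^2).
\]
\end{lemma}

\begin{proof}
Take $\xi$ smooth with $\|\nabla\xi\|_2\le C_d/\eta$, and let $y\mapsto\Psi_y$ be the unitary Fourier transform of $t\mapsto\xi(t)\Psi(t)$. Choose $y$ with density $\|\Psi_y\|^2$ and put $\Psi'=\Psi_y/\|\Psi_y\|$. The first statement is Plancherel's identity. The mean variance is at most
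\[
\int\|(X_j-y_j)\Psi_y\|^2dy=\int\big\|(X_j+i\partial_{t_j})\big(\xi(t)\Psi(t)\big)\big\|^2dt\le2\|\nabla\xi\|_2^2+2L^2\eta^2 .\qedhere
\]
\end{proof}

\noindent{\bf Continuity of the energy.} Since $\Lambda+V$ has compact resolvent, $P=\1(h\le\kappa)$ satisfies
\begin{equation}\label{eq:high}
1-P\le\eps_\kappa(\Lambda+V),\qquad\lim_{\kappa\to\infty}\eps_\kappa=0 .
\end{equation}
By \eqref{eq:B} and \eqref{eq:coer}, we can thus fix $\kappa$ such that, uniformly for $u\in\cM$,
\begin{equation}\label{eq:lowmodes}
\bH_u[\Phi]+C_0\av{\dG(P)+1}_\Phi\ge c\big(\|\bY\Phi\|^2+\av\cS_\Phi\big).
\end{equation}
Apply Lemma~\ref{lem:measure} to a normalized $\Phi\in\mathcal D_u$ and to the fields $X_j=X(qe_j)$, where $(e_j)$ is a real orthonormal basis of ${\rm Ran}\,P$. Here $L\le C$, and $\dG(P)\le\sum_jX_j^2$ as forms on $\cF_u$. By \eqref{eq:shift}, the mean energy increases by at most $C\eta^2$. Centering each outcome with a Weyl operator does not increase its energy, and leaves the variances unchanged. So for all $\theta>0$ and $0<\eta\le1$ there is a normalized $\Phi'$ with
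\[
\bH_u[\Phi']+\theta\av{\dG(P)}_{\Phi'}\le\bH_u[\Phi]+C\eta^2+C\theta\eta^{-2}.
\]
With $\theta=C_0$ and $\eta=1$, this and \eqref{eq:lowmodes} show that $\eB\ge-C$.

By \eqref{eq:recover} with $g_n=g_\infty$, the function $\eB$ is upper semicontinuous, hence bounded on $\cM$. The choice $\theta=\eta^4$ then provides, for each $u\in\cM$, a state with
\[
\bH_u[\Phi']\le\eB(u)+C\eta^2,\qquad\|\bY\Phi'\|^2+\av\cS_{\Phi'}\le C\eta^{-2}.
\]
If $u_n\to u$ in $\cM$, Lemma~\ref{lem:lsc} applied to these states gives $\eB(u)\le\liminf\eB(u_n)+C\eta^2$. Hence $\eB$ is continuous.\qed

\section{Matching bounds: Proof of Lemma~\ref{lem:limit}}\label{sec:limit}

By Lemma~\ref{lem:scat}, the many-body data $(u_N,g,U)$ converge. We denote their operators by $\bY_N$ and $\bB_N$. Suppose that $\Phi_N=\cU_{u_N}\Psi_N\to\Phi$ in norm, and that either $\av\cS_{\Phi_N}\le C$ or $\|\Phi_N-\Phi\|_\cN\to0$. Then $x\mapsto\av{\sqrt{1-\cN/N}\,\Phi_N,b_x\Phi_N}$ converges to $\psi_\Phi$ in $L^2$. In the first case it converges weakly and is bounded in the form domain of $\Lambda+V$, and in the second case the claim is immediate. So \eqref{eq:exp} and Lemma~\ref{lem:scat}(iii) give
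\begin{multline}\label{eq:reduced}
\av{H_N-N\cE_N(u_N)}_{\Psi_N}=\|\cY\Phi_N\|^2+\av{\bB_N}_{\Phi_N}+2\re\av{\zeta,\psi_\Phi}\\
+\big(\|(g_\infty*|u|^2)u\|^2-c_0(u)\big)\|\Phi\|^2+O(\cR)+o(1).
\end{multline}

\medskip\noindent{\bf Lower bound.} Let $\Psi_N$ be as in (ii). Use \eqref{eq:IMS} with $\vartheta$ increasing from $0$ to $\pi/2$ on $[N^{3/4}/2,N^{3/4}]$. The normalized vector proportional to $\cos\vartheta\,\Psi_N$ differs from $\Psi_N$ by $o(1)$ in norm, and its energy is at most $o(1)$ higher. We may therefore assume that $\cN_{u_N}\le N^{3/4}$ on $\Psi_N$.

Part (i), proved independently below, gives $E_N\le N\cE_N(u_N)+C$. Also $|\av{\cL_{u_N}}_{\Psi_N}|\le C$. Hence \eqref{eq:apriori} gives $\|\cY\Phi_N\|^2+\av\cS_{\Phi_N}\le C$, and then $\cR\to0$ by \eqref{eq:R2}. By \eqref{eq:YY}, Lemma~\ref{lem:lsc} applies with $Z_N=\cY\Phi_N$. Comparing \eqref{eq:reduced} with \eqref{eq:Hu-explicit} proves (ii).

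\medskip\noindent{\bf The trial state.} By density and a diagonal argument, it suffices to prove (i) for $\Phi=e^K\Theta\in\mathcal C_u$. We put the correlations at distances above $\eps=N^{-6}$ into the kernel $k$, and the shorter ones into a linearized Jastrow factor \cite{Jastrow}. Define
\[
\phi^<=\chi_\eps\phi,\qquad\phi^>=(\chi_s-\chi_\eps)\phi,\qquad g^<=\nabla\phi^<-\frac1\nu g\phi^<,\qquad g^>=g-g^< .
\]
For $|x|\le s/2$ we have $\nabla\phi=g(1+\phi/\nu)$, and therefore $\nabla\phi^>-g^>=\nu^{-1}(1-\chi_\eps)g\phi$. By \eqref{eq:phi}, the pair $(\phi^>,g^>)$ satisfies \eqref{eq:phin}, and $g^>\to g_\infty$ in $L^{16/9}$. We also have
\begin{equation}\label{eq:sizes}
\begin{gathered}
\|\phi^>\|_\infty+\|\nabla\phi^>\|_2+\|g^>\|_2\le C\log N,\qquad\|g\|_2^2+\|\nabla\phi^<\|_2^2\le CN,\\
\|\phi^<\|_4\le CN^{-3}\log N,\qquad\|g^<\|_{3/2}\le CN^{-2}\log N,\qquad\|\phi^<\nabla\phi^>\|_2\le C\log^2N .
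\end{gathered}
\end{equation}
Let $K_N$ and $\Theta_N$ be as in \eqref{eq:recover}, with $\varphi_N=\phi^>$. The trial state is
\begin{gather*}
\Psi_N=J\,\Xi,\qquad J=1+\frac1\nu\sum_{i<j}\phi^<(x_i-x_j),\\
\Xi=\cU_{u_N}^*\Phi_N^>,\qquad\Phi_N^>=\1(\cN\le N^{1/4})e^{K_N}\Theta_N .
\end{gather*}
It has at most $N^{1/4}+2$ excitations. The part of $e^{K_N}\Theta_N$ removed by the cut-off is $O(e^{-cN^{1/4}})$ in the form norm of $\dG(h)$. So \eqref{eq:recover} holds for $\Phi_N^>$ and $\bY^>$. Here and below, a superscript $>$ on an operator means that it is built from $u_N$ and $g^>$.

Let $v$ be the sum of $|u_N|$ and of the moduli of the orbitals of $\Theta_N$. It is bounded in $L^2\cap L^8$. The kernel $k$ of $K_N$ satisfies $\|k_x\|_2\le Cv(x)$ and
\[
|k(x,y)|\le C\log N\,v(x)v(y),\qquad|\bD_xk(x,y)|\le C\big(\log N\,|\bD u_N(x)|+v(x)|\nabla\phi^>(x-y)|\big)v(y).
\]
We have $b_xe^{K_N}=e^{K_N}(b_x+b^*(k_x))$. Fixing a variable of $\Xi$ at $x$ amounts to applying $N^{-1/2}b_x+u_N(x)\sqrt{1-\cN/N}$. Iterating these two rules, each contraction produces a factor $N^{-1}k(x_i,x_j)$, and we obtain
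\begin{equation}\label{eq:dens}
\begin{gathered}
\int|\Xi|^2dx_5\cdots dx_N\le C\prod_{i\le4}v(x_i)^2,\\
\int|\bD_1\Xi|^2dx_4\cdots dx_N\le C\Big(\widetilde v(x_1)^2+\frac{v(x_1)^2}{N^2}\sum_{j=2,3}|\nabla\phi^>(x_1-x_j)|^2\Big)v(x_2)^2v(x_3)^2,
\end{gathered}
\end{equation}
with $\|\widetilde v\|_2\le C$.

\medskip\noindent{\bf Long distances.} We claim that $\|(\cY^>-\bY^>)\Phi_N^>\|\to0$. By \eqref{eq:cY}, the difference has three parts.
\begin{itemize}
\item Replacing the square roots by $1$ in the terms containing $u_N(x)b^*(g^>_x)$ or $u_N(x)b(g^>_x)$ costs $CN^{-3/4}\|g^>\|_2$ in norm.
\item The terms with $b^*(g_x^>)b_x$ or $b(g^>_x)b_x$ have norm at most $CN^{-1/2}\|g^>\|_2$, because $\|b_x\Phi_N^>\|_\cN\le Cv(x)$.
\item For the last term, $\xi(x)=(b_x+u_N(x)\sqrt{N-\cN})\Phi_N^>$ has at most $N^{1/4}$ particles and satisfies $\|b_y\xi(x)\|\le C\sqrt Nv(x)v(y)$. Hence
\[
\frac1{\nu^2}\int\big\|\dG\big(q\widetilde g^>(x,\cdot)q\big)\xi(x)\big\|^2dx\le\frac{N^{1/4}}{\nu^2}\iint|\widetilde g^>(x,y)|^2\|b_y\xi(x)\|^2\le\frac{C\log^2N}{N^{3/4}} .
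\]
\end{itemize}
With \eqref{eq:recover}, this gives $\cY^>\Phi_N^>\to\bY\Phi$ in norm.

\medskip\noindent{\bf Short distances.} Let $\Xi'=(J-1)\Xi$. The definition of $g^<$ makes the terms involving a single pair cancel, and we find
\[
Y_1\Psi_N-Y_1^>\Xi=(g^<*|u_N|^2)(x_1)\,\Xi-M_1\Xi'+(J-1)\bD_1\Xi-\frac1{\nu^2}\sum_{k\ge2}\ \sum_{\substack{i<j\\\{i,j\}\ne\{1,k\}}}g_{1k}\phi^<_{ij}\,\Xi .
\]
By \eqref{eq:dens}, the four terms have norms bounded by constant multiples of
\[
\|g^<\|_{3/2},\qquad N\|\phi^<\|_4,\qquad N\|\phi^<\|_4+N^{-1}\|\phi^<\nabla\phi^>\|_2,\qquad N\|g\|_2\|\phi^<\|_4 .
\]
By \eqref{eq:sizes}, each of these is $o(N^{-1/2})$. Hence $\cY\,\cU_{u_N}\Psi_N\to\bY\Phi$ in norm.

The same bounds give $\|\Xi'\|\le CN^{-2}\log N$ and
\[
\|(\nabla_1J)\Xi\|^2\le CN^{-1}\|\nabla\phi^<\|_2^2+C\|\nabla\phi^<\|_1^2\le C .
\]
Thus $\av\cK_\Xi+\av\cK_{\Xi'}\le CN$, and $\av{\dG(q\Lambda q)}_{\Xi'}\le CN\|\Xi'\|\to0$. It follows that $\Phi_N=\cU_{u_N}\Psi_N$ satisfies
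\[
\|\Phi_N-\Phi\|_\cN\to0,\qquad\av{\bB_N}_{\Phi_N}\to\av\bB_\Phi,\qquad\cR\le CN^{-3/8}+CN^{-9/8}\av\cK_{\Psi_N}\to0 .
\]
Now (i) follows from \eqref{eq:reduced} and \eqref{eq:Hu-explicit}.\qed

\begin{remark}[The threshold in \eqref{eq:range}]\label{rem:sharp}
Let $A=0$, $V=1+|x|^2$ and $a_-(1/a^*+\tau/(4\pi))>1$. Choose $\tau'\in(0,\tau)$ such that $1+a\tau'/(4\pi)>0$ and the corresponding coupling $\alpha'$ is below $-a^*$. Choose a normalized $u\in C_c^\infty$ with $\cE_{\rm NLS}^{\alpha'}(u)<0$. The estimates on the trial state use neither stability nor the minimality of $u$. For $u_N=u$ the linear term is $O(\sqrt N)$. We thus obtain a state of energy at most $-cN$ for the range $\ell'=e^{-\tau'N}$. Contracting it by the factor $\ell/\ell'$ gives $E_N/N\le-c(\ell'/\ell)^2\to-\infty$.
\end{remark}

\section{Measuring the low modes: Proof of Lemma~\ref{lem:locate}}\label{sec:locate}

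Lemma~\ref{lem:limit}(i), applied to subsequences of minimizers of $\cE_N$, gives
\begin{equation}\label{eq:upper}
E_N\le N\min\cE_N+C .
\end{equation}

\noindent{\bf Proof of (i).} If $\av\cG_\Psi\ge N$ or $\Var(\Psi)\ge N^2/8$, any minimizer of $\cE_N$ will do. Otherwise $\av\cK_\Psi\le C_1N$ by Lemma~\ref{lem:stab}. For $\kappa\ge2C_1$, the matrix $\gamma=NP\gamma_\Psi^{(1)}P$ has trace at least $N/2$. Let $z$ be a normalized eigenvector for its largest eigenvalue, and put $P'=P-|z\rangle\langle z|$. On bosonic states,
\[
\sum_j\dG(B_j)^2=\dG(P)^2+(\Tr P-1)\dG(P).
\]
Hence $\Var(\Psi)\ge(\Tr\gamma)^2-\Tr\gamma^2\ge\Tr\gamma\,\Tr(P'\gamma)$, and so
\begin{equation}\label{eq:Pprime}
\av{\dG(P')}_\Psi\le2N^{-1}\Var(\Psi).
\end{equation}
In particular $\av{z,\gamma z}\ge N/4$, which gives $\av{z,hz}\le4C_1$.

Let $u$ minimize $\cE_N(v)+\kappa\|P'v\|^2$. Comparison with $z$ gives $\|u\|_\Sigma^2+\kappa\|P'u\|^2\le C$, with $C$ \emph{independent of $\kappa$}. Consequently $1-|\av{z,u}|^2\le C/\kappa$. The Euler--Lagrange equation reads $\zeta_N(u)=-\kappa qP'u$, so
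\[
\cL_u+\kappa\,\dG(P')=\kappa\|P'u\|^2(N-\cN_u)+\kappa\,\dG(qP'q).
\]
Lemma~\ref{lem:apriori} therefore gives, with $c$ and $C_2$ independent of $\kappa$,
\[
H_N+\kappa\,\dG(P')\ge N\cE_N(u)+\frac N\kappa\|\zeta_N(u)\|_2^2+\dG\big(q(c\Lambda+cV+\kappa P')q\big)-C_2(\cN_u+1+\cG).
\]
For $\psi\perp u$ we have $|\av{z,\psi}|^2\le C\kappa^{-1}\|\psi\|^2$. With \eqref{eq:high}, this shows that $c\Lambda+cV+\kappa P'\ge C_2+1$ on $u^\perp$ once $\kappa$ is large. Fix such a $\kappa$, take the expectation in $\Psi$, and use $H_N=E_N+\cG$, \eqref{eq:upper} and \eqref{eq:Pprime}. This proves (i).

\medskip\noindent{\bf Proof of (ii).} Let $X_j=\dG(B_j)$, so that $e^{it\cdot X}=(e^{it\cdot B})^{\otimes N}$. By Duhamel's formula, Lemma~\ref{lem:measure} applies with $L=CN$. We use it with $\eta/\sqrt N$ in place of $\eta$, which gives the bound on the variance.

For a unit vector $e$, the function $s\mapsto\av{H_N}_{\Psi(se)}$ is a trigonometric sum with frequencies in $[-4,4]$, because $H_N$ is a two-body operator. It is bounded by $C(N+\av\cG_\Psi)$, by Lemma~\ref{lem:stab} and $e^{-it\cdot B}he^{it\cdot B}\le h+\kappa$. Bernstein's inequality gives the same bound on its second derivative. Since $\xi^2$ is even,
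\[
\mathbb E\av\cG_{\Psi'}\le\av\cG_\Psi+C\frac{\eta^2}N\big(N+\av\cG_\Psi\big).
\]
The last assertion follows by taking $v'=e^{-it\cdot B}v$ in the elementary inequality
\begin{equation}\label{eq:Nvv}
\cN_v\le2\cN_{v'}+2N\big(1-|\av{v,v'}|^2\big)
\end{equation}
and in the same inequality with $v$ and $v'$ exchanged.\qed

\section{Conclusion: Proofs of Theorems~\ref{thm:main} and~\ref{thm:spec}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to prove each bound along a subsequence of an arbitrary subsequence.

\medskip\noindent{\bf Upper bound.} Let $\cJ_N(v_N)\le\inf\cJ_N+o(1)$. Since $\eB$ is bounded, $\cE_N(v_N)\le\min\cE_N+C/N$. Let $u_N$ minimize $\cE_N(v)+\|v-v_N\|_2^2$. Then
\[
\cE_N(u_N)\le\cE_N(v_N),\qquad\|\zeta_N(u_N)\|_2\le\|u_N-v_N\|_2\le CN^{-1/2}.
\]
So Lemma~\ref{lem:limit}(i) applies along a subsequence. Replacing $\Phi$ by $(-1)^\cN\Phi$ preserves $\bH_u[\Phi]$ and changes the sign of $\psi_\Phi$, so we can make the linear term nonpositive. Optimizing over $\Phi$ gives
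\[
E_N\le N\cE_N(u_N)+\eB(u)+o(1)\le\inf\cJ_N+o(1).
\]

\medskip\noindent{\bf Lower bound and selection.} Let $\Psi_N$ be ground states. By Lemma~\ref{lem:stab}, $\Tr(h\gamma^{(1)}_{\Psi_N})\le C$, so all density matrices converge in trace norm along a subsequence. By the quantum de Finetti theorem (see \cite[Section 2]{LNR14}), the limits have the form \eqref{eq:states}, with $\mu$ a probability measure on the unit sphere. Moreover $\mu(\Sigma)=1$. Fix $u\in\Sigma$ in the support of $\mu$.

By convergence of moments, the law of $\cN_u/N$ in $\Psi_N$ tends to the law of $1-|\av{u,v}|^2$ under $d\mu(v)$. Thus $\1(\cN_u\le\delta N)\Psi_N$ stays away from zero for every $\delta>0$. Apply \eqref{eq:IMS} with $\vartheta$ increasing from $0$ to $\pi/2$ on $[\delta N,2\delta N]$, and let $\delta\to0$ slowly. This gives normalized vectors for which $\av\cG\to0$ and $\av{\cN_u}=o(N)$.

Fix $\eta\in(0,1]$. By Lemma~\ref{lem:locate}(ii) and Markov's inequality, there are normalized $\Psi_N'$ with
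\[
\av\cG_{\Psi_N'}\le C\eta^2,\qquad\Var(\Psi_N')\le CN\eta^{-2},\qquad\av{\cN_u}_{\Psi_N'}=o(N).
\]
Lemma~\ref{lem:locate}(i) then provides $u_N$ with
\[
\av{\cN_{u_N}}_{\Psi'_N}+N\big(\cE_N(u_N)-\min\cE_N\big)+N\|\zeta_N(u_N)\|_2^2\le C\eta^{-2}.
\]
The state $\Psi_N'$ condenses on both $u$ and $u_N$. After adjusting phases, $u_N\to u$ in $L^2$. Hence $u\in\cM$, and the convergence holds in $\Sigma$. Along a subsequence, Lemma~\ref{lem:limit}(ii) and \eqref{eq:centre} give
\[
E_N+C\eta^2\ge N\cE_N(u_N)+2\re\av{\zeta,\psi_\Phi}+\gh_u(\psi_\Phi)+\eB(u)-o(1).
\]
Let $\psi_N$ be the projection of $N^{-1/2}\psi_\Phi$ on $u_N^\perp$, and let $v_N=\sqrt{1-\|\psi_N\|^2}\,u_N+\psi_N$. By Taylor's formula, the right side above equals $\cJ_N(v_N)+o(1)$.

Since $\eta$ is arbitrary, \eqref{eq:main} follows. We have also found $v_N\to u$ with $\cJ_N(v_N)\le\inf\cJ_N+C\eta^2+o(1)$. A diagonal argument gives $u\in\cM_*$, so $\mu(\cM_*)=1$.
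\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Non-degeneracy implies $\gh_{u_0}\ge c\|\cdot\|_\Sigma^2$ on $u_0^\perp$. The same bound then holds for the Hessian of $\cE_N$ at $u_N$. Using Taylor's formula near the circle $\{e^{i\theta}u_N\}$, and the compactness of minimizing sequences away from it, we get
\[
\cE_N(v)-\min\cE_N\ge c\big(1-|\av{v,u_N}|^2\big)\qquad\text{for all normalized }v\in\Sigma .
\]
With \eqref{eq:Nvv} and Lemma~\ref{lem:locate}(i), this gives
\[
\av{\cN_{u_N}}_\Psi\le C\big(1+\av\cG_\Psi+N^{-1}\Var(\Psi)\big)
\]
for every normalized $\Psi$. Apply this to the random vector of Lemma~\ref{lem:locate}(ii), with $\eta=1$, and take the mean. This proves \eqref{eq:BEC}.

We now use Lemma~\ref{lem:limit} with $\zeta=0$. By part (i), \eqref{eq:BEC} and \eqref{eq:main},
\[
\bH_{u_0}[\Phi]\ge c\av\cN_\Phi-C\|\Phi\|^2 .
\]
By \eqref{eq:lowmodes}, the form norm of $\bH_{u_0}$ is then equivalent to the norm of $\mathcal D_{u_0}$, and it controls $\cS$. So the form is closed and its operator has compact resolvent.

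Part (i) and the min-max principle give the upper bound in \eqref{eq:spec}. In particular $\av{\cG+\cN_{u_N}}$ is bounded on the first $j$ eigenvectors of $H_N$. By part (ii), their images converge along a subsequence to orthonormal vectors $\Phi_1,\dots,\Phi_j$. Applying (ii) to their linear combinations gives the lower bound in \eqref{eq:spec}. Finally $\bH_{u_0}[\Phi_i]\le\lambda_i(\bH_{u_0})$ for all $i\le j$, so the $\Phi_i$ are eigenvectors by induction on $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Write $\cE=\cE_{\rm NLS}^a$. For $\theta<1$, the map $u\mapsto|u|^2$ is bounded from $\Sigma$ to $H^\theta$, and $\int|x|^{2\theta}|w|<\infty$. Since $w$ is even, $|\cE_{w_N}-\cE|\le C\ell^{2\theta}$ on bounded subsets of $\Sigma$. This is $o(1/N)$ for $\theta$ close to $1$. By \eqref{eq:aN-poly},
\[
\cJ_N(v)=N\cE(v)+\frac{I_w-\beta a^2\log N}{8\pi}\|v\|_4^4+\eB(v)+o(1)
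\]
on such sets. Hence almost minimizers $v_N$ of $\cJ_N$ satisfy $\cE(v_N)-\min\cE\le CN^{-1}\log N$.

Near a point of $\cM$, the functional $\cE$ is real analytic in a chart of $\{v\in\Sigma:\|v\|_2=1\}$. Its Hessian there is nonnegative and is a compact perturbation of a coercive form. Split the coordinates as $(z,y)$, with $z$ in the finite-dimensional kernel. The analytic implicit function theorem gives a local minimizer $y(z)$ at fixed $z$, and
\[
\cE(z,y)-\min\cE\ge G(z)+c\|y-y(z)\|_\Sigma^2,\qquad G(z)=\cE(z,y(z))-\min\cE\ge0 .
\]
The function $G$ is analytic. \L ojasiewicz's inequality \cite{BM} states that locally $G(z)\ge c\dist(z,G^{-1}(0))^n$ for some $n$. Since $\cM$ is compact, $\dist_\Sigma(v_N,\cM)\le CN^{-c}$.

Replacing $v_N$ by a nearest point of $\cM$ therefore increases $\cJ_N$ by at most $o(1)$. On the compact set $\cM$ the coefficient of $\|v\|_4^4$ tends to $-\infty$, while $\eB$ is continuous. So almost minimizers accumulate at the minimizers of $\eB$ in $\cM_4$, and both assertions follow from Theorem~\ref{thm:main}.
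\end{proof}

\appendix

\section{The two-body problem: Proof of Lemma~\ref{lem:scat}}\label{sec:app}

Fix $0<\theta<\min(1/2,(m-2)/2)$. Suppose that $|F(y)|\le(1+|y|)^{-2-2\theta}$, and let $G=\log|\cdot|*F$. Then $G\in C^1$, and $G$ and $\nabla G$ are locally bounded, uniformly in $F$. For $|x|\ge1$ and $|x-x'|\le|x|/2$,
\begin{equation}\label{eq:logpot}
\begin{gathered}
\Big|G(x)-\log|x|\int F\Big|+|x|\,\Big|\nabla G(x)-\frac x{|x|^2}\int F\Big|\le C|x|^{-\theta},\\
|\nabla G(x)-\nabla G(x')|\le C\,\frac{1+|x-x'|}{|x|^2}.
\end{gathered}
\end{equation}
To see this, split the integrals at $|y|=|x|/4$. On the inner region, apply the mean value theorem to the kernel. On the outer region, use the decay of $F$. For the second line, use also the identity $\big|\frac x{|x|^2}-\frac{x'}{|x'|^2}\big|=\frac{|x-x'|}{|x||x'|}$.

By \eqref{eq:logpot}, the equation $f_0=1+(4\pi\nu)^{-1}\log|\cdot|*(wf_0)$ is solved by a Neumann series in the norm $\sup_x|f_0(x)|/\log(2+|x|)$. The solution is real and even, and $a_0:=\int wf_0=a_N'+O(N^{-2})$. Put
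\[
f(x)=\frac{f_0(x/\ell)}{1+\frac{a_0}{4\pi\nu}\log\frac1\ell}.
\]
Then $\phi=\nu(f-1)=(4\pi)^{-1}\log|\cdot|*(w_Nf)$, and $\int w_Nf=a_N+O(N^{-2})$. Now \eqref{eq:logpot} gives \eqref{eq:phi}, the pointwise limits, and
\[
f(x)=1+\frac{a_N}{4\pi\nu}\log(\ell+|x|)+O(N^{-1})\qquad\text{for }|x|\le2 .
\]
Up to $o(1)$, this lies between $1$ and $(1+a\tau/(4\pi))^{-1}$. Hence $c\le f\le C$ and $a_N/f\ge-\alpha_--o(1)$ there.

\medskip\noindent{\bf Proof of (i).} By \eqref{eq:logpot}, for $|x-x'|\le|x|/2$,
\[
|g(x)|\le\frac C{\ell+|x|},\qquad|g(x)-g(x')|\le C\frac{\ell+|x-x'|}{(\ell+|x|)^2}.
\]
If all three distances exceed $d_{123}/4$, each term of $t_{123}$ is $O(d_{123}^{-2})$. Otherwise, say $|x_1-x_2|\le d_{123}/4$. Then we write $t_{123}=g_{12}\cdot(g_{13}-g_{23})+g_{31}\cdot g_{32}$ and obtain the same bound. Finally $t_{123}=0$ unless two of the distances are at most $r$.

\medskip\noindent{\bf Proof of (ii).} The scattering equation gives
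\begin{equation}\label{eq:U}
U=(1-\chi_r)w_N-2\nabla\chi_r\cdot\frac{\nabla\phi}f+\frac2\nu\chi_r(1-\chi_r)\frac{|\nabla\phi|^2}{f^2}.
\end{equation}
The claim follows from \eqref{eq:w} and \eqref{eq:logpot}.

\medskip\noindent{\bf Proof of (iii).} We have $\|g\|_2^2\le C\log(1/\ell)\le CN$, so $\|W\|_1\le C$. Next,
\[
\int w_Nf=\int(1-\chi)w_Nf-2\int\nabla\chi\cdot\nabla\phi .
\]
Subtracting this from the integral of \eqref{eq:U}, we find
\begin{align*}
\nu\int(U-w_Nf)&=-\int(1-\chi)w_N\phi+2\int\frac\phi f\,\nabla\chi\cdot\nabla\phi+2\int\chi(1-\chi)\frac{|\nabla\phi|^2}{f^2}\\
&\longrightarrow\frac{\alpha^2}{4\pi}\int_0^1\Big(\chi'(s)\log s+\frac{\chi(s)(1-\chi(s))}s\Big)ds=-2c_\chi .
\end{align*}
Since $\int U=\int W=a-\frac2\nu\|g\|_2^2$, we have for $\tau=0$
\[
W-\weff=-\frac2\nu\big(|g|^2-\|g\|_2^2\,\delta_0\big)+\Big(\int U-a_N\Big)\delta_0 .
\]
For $\tau>0$ there is the additional term $w_N-a\delta_0$. As a convolution operator from $H^{1/2}$ to $L^2$, it has norm $O(\ell^\theta)$, which is exponentially small in $N$. Both remaining claims now follow from $|g(z)|\le C/|z|$, the bound $\|\rho(\cdot-z)-\rho\|_2\le C|z|^{1/2}\|\rho\|_{H^{1/2}}$, and dominated convergence.\qed

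\end{document}
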